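\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,url}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathord{+}}
\newcommand{\m}{\mathord{-}}
\newcommand{\fl}[2]{\left\lfloor\frac{#1}{#2}\right\rfloor}
\newcommand{\pn}{\medskip\par\noindent}

\begin{document}
\title{The lexicographic degree of all two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the lexicographic degree $(3,b,c)$ of every two-bridge knot from its Conway normal form. In particular $b+c$ is always three times the crossing number, which answers a question of Brugall\'e, Koseleff and Pecker. We also find all the degrees $(3,b,c)$ in which a given knot can be parametrized. The proof encodes a knot by its vertical trisecants and uses a length function on the group $\ZZ/3*\ZZ/3$.
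\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Shastri and Vassiliev \cite{Sh,Va}, each knot type in $\mathbf S^3$ is obtained by closing up a polynomial embedding $t\mapsto(x(t),y(t),z(t))$ of $\RR$ in $\RR^3$. The \emph{lexicographic degree} of the knot is the least possible value of $(\deg x,\deg y,\deg z)$ in the lexicographic order. For a nontrivial knot its first entry is at least $3$, with equality exactly for two-bridge knots.

Let $K$ be a two-bridge knot with crossing number $N$. Koseleff and Pecker \cite{KP} parametrized $K$ in some degree $(3,b,c)$ with $b+c=3N$. Brugall\'e, Koseleff and Pecker \cite{BKP1} proved that the torus knots $C(m)$ and the generalized twist knots $C(m,n)$ have lexicographic degree
\begin{equation}\label{eq:old}
\Bigl(3,\fl{3N-1}2,\fl{3N}2+1\Bigr).
\end{equation}
In \cite{BKP2} they showed that $b+c\ge3N$ for every parametrization of degree $(3,b,c)$, and they computed the lexicographic degree of the $186$ two-bridge knots with $N\le11$; their online tables \cite{BKP3} also treat $N=12$. They proved that the lexicographic degree satisfies $b+c=3N$ when $N\le 11$, when $b\le N+3$, and when $b=\fl{3N-1}2$, and left the general case open.

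Here we solve the problem for all two-bridge knots. Up to mirror image, $K$ has a Conway normal form $C(m_1,\dots,m_k)$ with $m_i\ge1$ and $m_1,m_k\ge2$. It is unique up to reversal, and $N=\sum m_i$ (see \cite[Chapter~9]{Mu}). Write down $k$ blocks of alternating signs, of lengths $m_1,\dots,m_k$, starting each new block with the last sign of the previous one. Erase the first and the last of these $N$ signs, and call the remaining word $\eps(K)$. It is defined up to reversal and a global change of sign.

We shorten sign words by deleting consecutive letters in two ways. A \emph{triple move} deletes $\p\p\p$ or $\m\m\m$, and a \emph{pair move} deletes $\p\m$ or $\m\p$. Let $\tau(K)$ be the largest number of triple moves in a sequence of moves starting from $\eps(K)$.
\pn
{\bf Theorem \ref{thm:main}.} {\em Let $K$ be a two-bridge knot with crossing number $N$, and let $\tau=\tau(K)$. The lexicographic degree of $K$ is
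$$\Bigl(3,\fl{3(N-\tau)-1}2,\fl{3(N+\tau)}2+1\Bigr).$$
In particular its last two entries add up to $3N$.}

\begin{exa}
For $9_{15}=C(2,3,2,2)$ the blocks are $\p\m$, $\m\p\m$, $\m\p$, $\p\m$. The moves
$$\eps(9_{15})=\m\m\p\m\m\p\p\ \longrightarrow\ \m\m\m\p\p\ \longrightarrow\ \p\p$$
show that $\tau\ge1$. The first move must be a pair move, which leaves five letters, so $\tau=1$. We recover the degree $(3,11,16)$ found in \cite{BKP2}.
\end{exa}

Let $b(K)$ denote the second entry in Theorem \ref{thm:main}. This number and $N$ govern all the parametrizations with a cubic coordinate.
\pn
{\bf Theorem \ref{thm:all}.} {\em Let $b\le c$. The knot $K$ has a parametrization of degree $(3,b,c)$ if and only if $b\ge b(K)$ and $b+c\ge3N$, the last inequality being strict when $3$ divides $b$.}
\pn
The method of \cite{BKP1,BKP2} is to simplify diagrams and then to bound the degree of each simplified diagram. We work instead with the trisecants of the knot that lie in the planes $x=\text{const}$. They spell a word in three letters, whose reduced form depends only on the knot, up to symmetry. They are also the zeros of a $2\times2$ determinant. This explains the relation $b+c=3N$, and leaves a question about the single polynomial $y$.

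Several ingredients come from earlier work. Coding three moving points by their collinear positions is standard in the three-body problem \cite{Mo}. Our lower bound is a version of Orevkov's quasipositivity argument \cite{O1}. Measuring a group element by deleting letters is the idea behind his study of $3$-braids \cite{O2} and behind the cancellation norm \cite{BGKM}. The inductive step of our construction is a form of the T-augmentation of \cite{BKP2}.

The number $\tau(K)$ can be computed in $O(N^3)$ operations, and it often has a closed form. We show for instance that formula \eqref{eq:old} holds if and only if $m_2,\dots,m_{k-1}$ are all even.

The plan is the following. Section \ref{sec:word} attaches a word to a trigonal knot. Theorems \ref{thm:main} and \ref{thm:all} are proved in Section \ref{sec:proof}. Section \ref{sec:explicit} deals with the computation of $\tau(K)$.

\section{The word of a trigonal knot}\label{sec:word}

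Changing $z$ into $-z$ preserves degrees, so we do not distinguish a knot from its mirror image. A knot with a monotonic coordinate is trivial. After affine changes of $t$ and $x$, we may therefore assume throughout that
$$x(t)=t^3-3t .$$
Each $x\in(-2,2)$ has three preimages, which satisfy
$$-2<t_1(x)<-1<t_2(x)<1<t_3(x)<2 .$$
We have $t_2=t_3$ at $x=-2$, and $t_1=t_2$ at $x=2$.

\subsection{Shapes and trisecants}

Let $\omega=e^{2i\pi/3}$. The \emph{shape} of three complex numbers, not all equal, is
$$s(p_1,p_2,p_3)=\frac{p_1+\omega^2p_2+\omega p_3}{p_1+\omega p_2+\omega^2p_3}\in\CC P^1 .$$
It classifies such triples up to the maps $p\mapsto ap+a'$, $a\neq0$. It equals $\zeta_k=\omega^{k-1}$ exactly when the two points other than $p_k$ coincide. Put
$$X=\CC P^1\setminus\{\zeta_1,\zeta_2,\zeta_3\}.$$
The unit circle meets $X$ in three open arcs. Let $I_k$ be the one that contains $o_k=-\zeta_k$; the arcs $I_1,I_2,I_3$ follow each other counterclockwise. The shape lies in $I_k$ exactly when the points are distinct and collinear with $p_k$ in the middle. The two discs bounded by the unit circle correspond to the two orientations of a triangle.

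A \emph{trigonal knot} is a smooth embedding $\gamma(t)=(x(t),y(t),z(t))$ such that the three points $p_k(x)=(y+iz)(t_k(x))$ are collinear for only finitely many $x\in(-2,2)$. Their shape $\rho(x)$ describes a path in $X$, which tends to $\zeta_1$ at $x=-2$ and to $\zeta_3$ at $x=2$.

\begin{defi}
The \emph{word} of $\gamma$ is obtained by writing the letter $k$ each time $\rho$ passes from one disc to the other through $I_k$. To \emph{reduce} it, we delete two equal adjacent letters, or an initial letter $2$ or $3$, or a final letter $1$ or $2$, for as long as possible.
\end{defi}

A nonempty reduced word begins with $1$, ends with $3$, and has no two equal adjacent letters. We call such words \emph{admissible}.

\begin{lemma}\label{lem:word}
A reduced form of the word of $\gamma$ determines the knot type of $\gamma$. If it is empty, the knot is trivial.
\end{lemma}

\begin{proof}
For small $\eta>0$, the part of $\gamma$ over $[-2+\eta,2-\eta]$ is a braid with three strings. The knot is recovered by capping the strings $2,3$ on the left and the strings $1,2$ on the right, and sending the two free ends to infinity. On triples of distinct points, $s$ is a fibration over $X$ whose fibre is the affine group of $\CC$. Hence $\rho$ determines the braid up to a power of the full twist. Moving an end of $\rho$ in a small punctured disc around $\zeta_1$ or $\zeta_3$ twists the two capped strings around each other. Neither a full twist nor a twist of a cap changes the knot. So the knot depends only on the homotopy class of $\rho$, with ends free to move in these punctured discs.

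This class is determined by the word and by the disc in which $\rho$ starts. Each of the three deletions is realized by such a homotopy, because $I_2,I_3$ end at $\zeta_1$ and $I_1,I_2$ end at $\zeta_3$. The reflection $z\mapsto-z$ exchanges the two discs and preserves the word. Finally, the word of a diagram without crossings, with string $2$ in the middle, reduces to the empty word.
\end{proof}

\subsection{Conway's normal form}

Let $w=w_1\cdots w_n$ be a word in $1,2,3$ with no two equal adjacent letters. Its \emph{step word} is the word of the $n-1$ signs $w_{j+1}-w_j\equiv\pm1\pmod 3$. The step words of admissible words are exactly the sign words with sum $\equiv2\pmod3$.

\begin{prop}\label{prop:conway}
Let $K$ be a two-bridge knot with crossing number $N$. There is an admissible word with $N-1$ letters whose step word is $\eps(K)$. A trigonal knot has type $K$ if and only if its word reduces to an admissible word with step word $\eps(K)$, up to reversal and sign.
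\end{prop}

\begin{proof}
Realize the alternating diagram $C(m_1,\dots,m_k)$ as the $xy$-diagram of a trigonal knot. For $0\le j\le N$, let $w_j$ be the string that is in the middle, for the coordinate $y$, after the first $j$ crossings. The first and last crossings involve the free strings, so $w=w_1\cdots w_{N-1}$ is admissible. The crossings $j$ and $j+1$ belong to the same twist exactly when $w_{j-1}=w_{j+1}$, that is, when the corresponding steps are opposite. Hence $w$ has step word $\eps(K)$.

Between the crossings $j$ and $j+1$, only the letter $w_j$ can occur in the word of the knot. Near a crossing, the middle string is the overpass exactly when its point lies above, for the coordinate $z$, the segment joining the two other points. As the diagram alternates, the string $w_j$ is the overpass at exactly one of the two crossings. So $w_j$ occurs an odd number of times. Before the first crossing only $w_0\in\{2,3\}$ can occur, and after the last one only $w_N\in\{1,2\}$. The word of the knot therefore reduces to $w$.

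Every admissible word $w_1\cdots w_{N-1}$ arises in this way. Indeed, put $w_0=w_2$ and $w_N=w_{N-2}$, and let the $j$-th crossing exchange the middle string $w_{j-1}$ with $w_j$. With alternating crossings this gives a normal form with $m_1,m_k\ge2$, whose terms are read off the step word. We conclude by Lemma \ref{lem:word} and the uniqueness of the normal form.
\end{proof}

\subsection{Polynomial knots}\label{sec:poly}

The ring $\RR[t]$ is a free $\RR[x]$-module with basis $1,t,t^2$. Subtracting polynomials in $x$ from $y$ and $z$ neither changes the knot nor raises the degrees. We can thus make $y$ and $z$ \emph{normalized}, that is,
$$y=tB(x)+t^2C(x),\qquad z=tE(x)+t^2F(x).$$
Then $\deg y=\max(3\deg B+1,\,3\deg C+2)$ is prime to $3$, and likewise for $z$. Put
$$Y(u)=B(x(u))-uC(x(u)),\qquad Z(u)=E(x(u))-uF(x(u)),\qquad D=BF-CE.$$
We have $\deg Y=\deg y-1$. Comparing degrees also gives
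\begin{equation}\label{eq:deg}
3\deg D\le\deg y+\deg z-3,\quad\text{with equality if }\deg y\not\equiv\deg z\pmod 3,
\end{equation}
where $\deg D$ is the degree in $x$. Since $t_1+t_2+t_3=0$, we have
\begin{equation}\label{eq:diff}
y(t_i)-y(t_j)=(t_i-t_j)\,Y(t_k)\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\end{equation}
Moreover $y'(\pm1)=Y(\mp2)$, and the same formulas hold for $z$. Hence $\gamma=(x,y,z)$ is an embedding if and only if $Y$ and $Z$ have no common root in $[-2,2]$. In particular, adding to $y$ or $z$ a small enough multiple of any given polynomial does not change the knot.

The determinant with rows $(1,y(t_k),z(t_k))$ is the product of $D(x)$ and the Vandermonde determinant of $t_1,t_2,t_3$. So if $D\ne0$ the knot is trigonal, and \emph{the letters of its word correspond to the sign changes of $D$ in $(-2,2)$}.

\begin{defi}
A normalized polynomial $y$ \emph{carries} the word $w_1\cdots w_n$ if there are points $-2<x_1<\dots<x_n<2$ such that, at each $x_j$, the value $y(t_{w_j})$ lies strictly between the two other values $y(t_k)$.
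\end{defi}

This is an open condition on $y$. Let $f=B/C$, with values in $\RR P^1$. By \eqref{eq:diff}, at a point where $(B,C)\neq(0,0)$, the middle letter is
\begin{equation}\label{eq:f}
1\ \text{ if }f\in(t_2,t_3),\qquad 2\ \text{ if }f\notin[t_1,t_3],\qquad 3\ \text{ if }f\in(t_1,t_2).
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We find the least degree of a polynomial $y$ carrying a given admissible word, and then we construct $z$.

\subsection{A length function on $\ZZ/3*\ZZ/3$}

Write $|u|$ for the length of a sign word $u$, and $\bar e$ for the opposite of a sign $e$. No move applies to the words $\emptyset$, $e$, $ee$; we call them \emph{terminal}. Every other word admits a move. Let $\delta(u)$ be the least number of pair moves in a sequence of moves leading from $u$ to a terminal word.

Moves preserve the sum modulo $3$. So a sequence of $T$ triple moves and $P$ pair moves from $\eps(K)$ to a terminal word satisfies
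\begin{equation}\label{eq:count}
N-2=3T+2P+\ell,
\end{equation}
where $\ell\in\{1,2\}$ is the length of the terminal word. Thus $P=\fl{N-3-3T}2$, and $P$ is least when $T$ is largest. It follows that
\begin{equation}\label{eq:bK}
N+1+\delta(\eps(K))=\fl{3(N-\tau(K))-1}2=b(K).
\end{equation}

\begin{lemma}\label{lem:delta}
For all sign words $u,v$ and every sign $e$ we have
\begin{itemize}
\item[(a)] $\delta(u\bar e\bar ev)\le\delta(uev)+2$;
\item[(b)] $\delta(u\bar ev)\le\delta(ueev)+1$;
\item[(c)] $\delta(uv)=\delta(ueeev)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $e=\p$. In (c) the inequality $\ge$ is clear, so we have three inequalities $\le$ to prove. We prove them in turn, each by induction on $|uv|$. Consider the first move of an optimal sequence for the right-hand word. If it takes place inside $u$ or inside $v$, we make the same move on the left and apply the induction hypothesis. There remain the cases where the right-hand word is terminal, or where the move meets the displayed letters. We list these up to reversal.

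(a) If $u\p v$ is terminal, the left-hand word is $\m\m$ or $\p\m\m$, and has $\delta\le1$. If the move is a triple move, the three deleted letters correspond on the left to $\p\p\m\m$ or $\p\m\m\p$, which two pair moves delete. If it is a pair move, the two deleted letters correspond to $\m\m\m$, which a triple move deletes.

(b) If $u\p\p v$ is terminal, so is the left-hand word. If a triple move deletes both displayed letters, a pair move on the left gives the same result. If it deletes only one, then $u=u'\p\p$ and the result is $u'\p v$, which we reach from $u'\p\p\m v$ by a pair move. If the move is a pair move, then $u=u'\m$, and (a) gives
$$\delta(u'\m\m v)\le\delta(u'\p v)+2=\delta(u\p\p v)+1.$$

(c) A triple move that meets the displayed letters yields $uv$. For a pair move we have $u=u'\m$, and (b) gives $\delta(u'\m v)\le\delta(u'\p\p v)+1=\delta(u\p\p\p v)$.
\end{proof}

Let $G=\langle\alpha,\beta\mid\alpha^3=\beta^3=1\rangle$, and read $\p$ as $\alpha$ and $\m$ as $\beta$. Two sign words define the same element of $G$ exactly when they are related by insertions and deletions of triples. By (c), $\delta$ is a function on $G$.

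\begin{cor}\label{cor:delta}
Let $g,g'\in G$.
\begin{itemize}
\item[(i)] If $q$ is conjugate to $\alpha\beta$, then $\delta(gqg')\le\delta(gg')+1$ and $\delta(gq^{-1}g')\le\delta(gg')+2$.
\item[(ii)] If the sum of a sign word $U$ is congruent modulo $3$ to the sign $e$, then $\delta(geg')\le\delta(gUg')+|U|-1$.
\end{itemize}
\end{cor}

\begin{proof}
(i) One pair move deletes $\alpha\beta=\p\m$, and two delete $(\alpha\beta)^{-1}=\m\m\p\p$. The conjugating words then cancel in $G$.

(ii) Suppose that $|U|\ge2$. If the first two letters of $U$ are equal, replace them by the opposite letter; by (b), $\delta$ increases by at most $1$. If they are opposite, delete them; by (i), $\delta$ increases by at most $2$. The sum is unchanged modulo $3$, so repeating this leads to the word $e$.
\end{proof}

\subsection{The lower bound}

Call a normalized polynomial $y$ \emph{generic} if $B$ and $C$ are coprime and the roots of $Y$ are simple and different from $\pm1,\pm2$. If $\deg y\ge4$, we can make $y$ generic by adding small constants, first to $C$ so that $C\ne0$, and then to $B$.

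\begin{prop}\label{prop:lower}
Let $w$ be an admissible word with $N-1$ letters and step word $\eps$. If a generic polynomial $y$ of degree $b$ carries $w$, then $b\ge N+1+\delta(\eps)$.
\end{prop}

\begin{proof}
\emph{Step 1: the shape of the three values of $y$.}
The functions $t_k$ extend continuously to the closed upper half-plane $H$, and they are holomorphic away from $\pm2$. Put
$$\lambda(x)=s\bigl(y(t_1(x)),y(t_2(x)),y(t_3(x))\bigr),\qquad x\in H .$$
By \eqref{eq:diff} and genericity, the three values are never all equal. So $\lambda$ is continuous on $H$ and meromorphic away from $\pm2$. As $x\to\infty$, the ratios $t_j/t_k$ tend to primitive cube roots of unity. So do the ratios $y(t_j)/y(t_k)$, because $b$ is prime to $3$. Hence $\lambda$ extends continuously to the closed disc $H\cup\{\infty\}$, with $\lambda(\infty)\in\{0,\infty\}$.

Let $L_k$ be the circle $\zeta_k\RR\cup\{\infty\}$. It contains $o_k$, and the only puncture on it is $\zeta_k$. For $x<-2$, the root $t_1$ is real and $t_2,t_3$ are conjugate, so $\lambda(x)\in L_1$. In the same way $\lambda(x)\in L_3$ for $x>2$. For $-2<x<2$ we have $|\lambda(x)|=1$. By \eqref{eq:diff} and $Y(\pm2)\ne0$, there are nonzero constants $\kappa,\kappa'$ with
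\begin{equation}\label{eq:sqrt}
\lambda-\zeta_1\sim\kappa\sqrt{x+2}\ \text{ at }x=-2,\qquad\lambda-\zeta_3\sim\kappa'\sqrt{x-2}\ \text{ at }x=2 .
\end{equation}

Call $x\in H\setminus\{\pm2\}$ \emph{special} if $\lambda(x)=\zeta_k$ for some $k$. Then $t_k(x)$ is a root of $Y$. This root is simple, so $\lambda'(x)\ne0$. Suppose there are $n_0$ special points in $(-2,2)$, $n_1$ other real ones, and $n_2$ nonreal ones. Distinct special points give distinct roots of $Y$, and each nonreal one also gives a conjugate root, lying over the lower half-plane. Therefore
\begin{equation}\label{eq:nodes}
n_0+n_1+2n_2\le b-1 .
\end{equation}

As $x$ runs through $(-2,2)$, the point $\lambda(x)$ visits arcs $I_{v_0},\dots,I_{v_{n_0}}$, passing to a new arc at each special point. We have $v_0\in\{2,3\}$ and $v_{n_0}\in\{1,2\}$. Since $y$ carries $w$, the word $v_0wv_{n_0}$ is a subsequence of $v_0\cdots v_{n_0}$. Let $e_1\eps e_N=e_1\cdots e_N$ and $V$ be the step words of these two words. Then
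\begin{equation}\label{eq:V}
V=U_1\cdots U_N,\qquad |V|=n_0,
\end{equation}
where the sum of $U_j$ is congruent to $e_j$ modulo $3$.

\smallskip
\emph{Step 2: reading paths in $G$.}
The space $X$ is the union of its simply connected subsets $\{|\lambda|\le1\}$ and $\{|\lambda|\ge1\}$, which meet in the three arcs. By van Kampen's theorem, we can assign an element $h\in G$ to each homotopy class of paths in $X$ with ends in $\{o_1,o_2,o_3\}$, multiplicatively, as follows. A path from $o_k$ to $o_l$ has
$$h=\alpha^{l-k}\ \text{ if it stays in }\{|\lambda|\le1\},\qquad h=\beta^{k-l}\ \text{ if it stays in }\{|\lambda|\ge1\}.$$
Call \emph{meridian} a loop freely homotopic to a small counterclockwise circle around a puncture. Such a circle goes from some $I_k$ to $I_{k+1}$ outside the unit circle and returns inside. So the value of $h$ on a meridian is conjugate to $\beta^{-1}\alpha^{-1}=(\alpha\beta)^{-1}$.

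\smallskip
\emph{Step 3: the boundary loop.}
Remove from $H\cup\{\infty\}$ small half-discs centred at $\pm2$ and at the real special points. Let $\Lambda$ be the image under $\lambda$ of the oriented boundary of the remaining disc. This disc contains $n_2$ special points, and $\lambda$ is a local biholomorphism at each of them. Hence $\Lambda$ is homotopic in $X$ to a product of $n_2$ meridians.

We now compute $h(\Lambda)$ piece by piece. We join the ends of each piece to the points $o_k$ along the intervals $I_k$, $L_1\setminus\{\zeta_1\}$ or $L_3\setminus\{\zeta_3\}$, so that only the half-circles and the point $\infty$ contribute. By conformality, at each real special point $\Lambda$ avoids the puncture by a detour on the left of its direction of travel.
\begin{itemize}
\item[---] \emph{Special points in $(-2,2)$.} The detour is inside the unit circle for a step $\p$, and outside for a step $\m$. It contributes $\alpha$ or $\beta$ respectively. Together these points contribute $V$.
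\item[---] \emph{The point $-2$.} By \eqref{eq:sqrt}, $\Lambda$ makes a clockwise quarter turn around $\zeta_1$. It goes from the inner part of $L_1$ to $I_3$, or from the outer part to $I_2$. The contribution is $\alpha^{-1}$ if $v_0=3$, and $\beta^{-1}$ if $v_0=2$. In both cases it is $e_1^{-1}$.
\item[---] \emph{The point $2$.} The clockwise quarter turn around $\zeta_3$ goes from $I_1$ to the inner part of $L_3$, or from $I_2$ to the outer part. The contribution is $\alpha^{-1}$ if $v_{n_0}=1$, and $\beta^{-1}$ if $v_{n_0}=2$. In both cases it is $e_N^{-1}$.
\item[---] \emph{Real special points with $|x|>2$.} Each gives a loop that runs once along $L_1$ or $L_3$, with a detour on the left at the puncture. The disc on the left of this loop contains exactly one puncture, so the loop is a meridian.
\item[---] \emph{The point $\infty$.} It gives a path from $o_3$ to $o_1$ through $0$ or $\infty$. Its contribution $g_\infty$ is $\alpha$ or $\beta^2$.
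\end{itemize}
We obtain in $G$ a relation
$$e_1^{-1}Ve_N^{-1}\,M'g_\infty M''=M .$$
Here $M,M',M''$ are products of conjugates of $(\alpha\beta)^{-1}$, with $n_2$ factors in $M$, and $n_1$ factors in $M'$ and $M''$ together.

\smallskip
\emph{Step 4: conclusion.}
The element $g_\infty^{-1}$ is $\p\p$ or $\m$, so $\delta(g_\infty^{-1})=0$. Corollary \ref{cor:delta}(i) gives
$$\delta(e_1^{-1}Ve_N^{-1})=\delta(MM''^{-1}g_\infty^{-1}M'^{-1})\le2n_2+n_1 .$$
Now replace each $U_j$ in \eqref{eq:V} by $e_j$. By Corollary \ref{cor:delta}(ii) and \eqref{eq:nodes},
$$\delta(\eps)\le2n_2+n_1+(n_0-N)\le b-1-N.\qedhere$$
\end{proof}

\subsection{The construction}

\begin{prop}\label{prop:upper}
Let $w$ be an admissible word with $N-1$ letters and step word $\eps$. Then $w$ is carried by a normalized polynomial of degree $N+1+\delta(\eps)$.
\end{prop}

\begin{proof}
Choose a sequence of $T$ triple moves and $\delta(\eps)$ pair moves from $\eps$ to a terminal word. The sum is $\equiv2\pmod 3$, so this word is $\m$ or $\p\p$, the step word of $13$ or $123$. Let $\ell$ be its length. Apply \eqref{eq:f} at $x=-1,0,1$. We see that $(B,C)=(-x,1)$ gives a polynomial of degree $4$ carrying $13$, and that $(B,C)=(-1,x)$ gives one of degree $5$ carrying $123$. In both cases the degree is $\ell+3$.

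We undo the moves one at a time, raising the degree by $3$ each time. Undoing a triple move replaces a letter $w_j$ by the four letters
\begin{equation}\label{eq:four}
w_j,\quad w_j+e,\quad w_j+2e,\quad w_j\pmod 3
\end{equation}
for a given sign $e$. Undoing a pair move replaces it by $w_j,\,w_j+e,\,w_j$, which is a subsequence of \eqref{eq:four}. So it is enough to treat triple moves.

Let $y$ carry the current word at the points $x_1<x_2<\cdots$. It carries the letter $1$, so $C\ne0$. Moving $x_j$ slightly, we may assume that $C(x_j)\ne0$. For small $\eta\neq0$, the polynomial
$$y_\eta=(x-x_j)\,y+\eta\,tC(x)$$
is normalized of degree $\deg y+3$, and its rational function is $f_\eta=f+\eta/(x-x_j)$. At the points $x_i$ with $i\ne j$ it has the same middle letter as $y$. Let $\eta\to0$ with a fixed sign $\sigma$. For $\xi\ne0$ we have
$$f_\eta(x_j+|\eta|\xi)\to f(x_j)+\sigma/\xi,\qquad t_k(x_j+|\eta|\xi)\to t_k(x_j).$$
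As $\xi$ runs through $\RR$, the point $f(x_j)+\sigma/\xi$ goes once around $\RR P^1$, from $f(x_j)$ back to $f(x_j)$, in a direction given by $\sigma$. For one choice of $\sigma$ it visits the intervals of \eqref{eq:f} in the order \eqref{eq:four}. Hence $y_\eta$ carries the new word for small $\eta$ of this sign.

By \eqref{eq:count}, the final degree is $\ell+3+3T+3\delta(\eps)=N+1+\delta(\eps)$.
\end{proof}

The third coordinate comes from B\'ezout's identity.

\begin{prop}\label{prop:height}
Let $K$ be a two-bridge knot with crossing number $N$. Let $b$ be prime to $3$, with $b(K)\le b<3N/2$. Then $K$ has a parametrization of degree $(3,b,3N-b)$.
\end{prop}

\begin{proof}
Let $w$ be an admissible word with step word $\eps(K)$. By Proposition \ref{prop:upper} and \eqref{eq:bK}, it is carried by a normalized polynomial of degree $b(K)$. A small perturbation gives a generic polynomial $y$ of degree $b$ that carries $w$, at points $x_1<\dots<x_{N-1}$. As $B$ and $C$ are coprime, there are $E,F\in\RR[x]$ with
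$$D=BF-CE=(x-x_1)\cdots(x-x_{N-1}).$$
Choose them so that $z=tE(x)+t^2F(x)$ has the least possible degree $c$. By \eqref{eq:deg} we have $c\ge3N-b>b$. If $c\equiv b\pmod3$, we could lower $c$ without changing $D$, by subtracting from $z$ a multiple of $x^{(c-b)/3}y$. So $c\not\equiv b\pmod3$, and \eqref{eq:deg} gives $c=3N-b$.

Suppose that $u\in[-2,2]$ is a common root of $Y$ and $Z$. Then $D(x(u))=0$, so $u=t_k(x_j)$ for some $j,k$. By \eqref{eq:diff} two of the values of $y$ over $x_j$ coincide, which is false. Thus $(x,y,z)$ is an embedding. The polynomial $D$ changes sign exactly at the points $x_j$, where the middle point is $p_{w_j}$. So the word of this knot is $w$, and its type is $K$ by Proposition \ref{prop:conway}.
\end{proof}

\subsection{The degrees of a two-bridge knot}

The second inequality below is due to \cite{BKP2}; the trisecants give a short proof of it.

\begin{prop}\label{prop:nec}
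Every parametrization of $K$ of degree $(3,b,c)$ satisfies $b\ge b(K)$ and $b+c\ge3N$. If $3$ divides $b$, then $b+c>3N$.
\end{prop}

\begin{proof}
Normalizing $y$ and $z$ does not raise their degrees, and it lowers $b$ when $3$ divides $b$. So it suffices to prove the first two inequalities for normalized $y$ and $z$. A knot with a coordinate of degree at most $2$ is trivial, so $b,c\ge4$. Adding small constants to $C$, $B$ and $E$, we may assume that $y$ is generic and that $D\ne0$.

By Proposition \ref{prop:conway}, the word of the knot has an admissible subsequence $w$ with $N-1$ letters and step word $\eps(K)$. Hence $\deg D\ge N-1$, and \eqref{eq:deg} gives $b+c\ge3N$.

At a root of $D$ in $(-2,2)$, the points $p_1,p_2,p_3$ are distinct and collinear. Their $y$-coordinates are not all equal, since $B$ and $C$ are coprime. So these coordinates are distinct, and the middle point has the middle coordinate. Thus $y$ carries $w$, and $b\ge b(K)$ by Proposition \ref{prop:lower} and \eqref{eq:bK}.
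\end{proof}

\begin{thm}\label{thm:main}
Let $K$ be a two-bridge knot with crossing number $N$, and let $\tau=\tau(K)$. The lexicographic degree of $K$ is
$$\Bigl(3,\fl{3(N-\tau)-1}2,\fl{3(N+\tau)}2+1\Bigr).$$
In particular its last two entries add up to $3N$.
\end{thm}

\begin{proof}
This triple is $(3,b(K),3N-b(K))$. The integer $b(K)$ is prime to $3$ and smaller than $3N/2$, so the triple is attained by Proposition \ref{prop:height}. It is minimal by Proposition \ref{prop:nec}.
\end{proof}

\begin{thm}\label{thm:all}
Let $b\le c$. The knot $K$ has a parametrization of degree $(3,b,c)$ if and only if $b\ge b(K)$ and $b+c\ge3N$, the last inequality being strict when $3$ divides $b$.
\end{thm}

\begin{proof}
The conditions are necessary by Proposition \ref{prop:nec}. Assume that they hold, and let $b'$ be the largest integer prime to $3$ with $b'\le b$ and $b'<3N/2$. Then $b'\ge b(K)$.

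We claim that $3N-b'\le c$. If $b<3N/2$, then $b'=b$, or else $3$ divides $b$ and $b'=b-1$; the claim follows from the hypothesis. If $b\ge3N/2$, then $b'=\fl{3N-1}2$. The case $b=c=3N/2$ is excluded, so $c\ge\fl{3N}2+1=3N-b'$.

Proposition \ref{prop:height} gives a parametrization of degree $(3,b',3N-b')$. It remains to add small multiples of $t^b$ to $y$ and of $t^c$ to $z$.
\end{proof}

\section{Explicit values}\label{sec:explicit}

The following recursion is similar to the one used for cancellation norms in \cite{BGKM}.

\begin{prop}
The lexicographic degree of $K$ can be computed from its Conway normal form in $O(N^3)$ arithmetic operations.
\end{prop}

\begin{proof}
For a terminal word $r$, let $\delta_r(u)\le\infty$ be the least number of pair moves in a sequence of moves from $u$ to $r$. Then $\delta=\min_r\delta_r$. A move never involves letters on both sides of a letter that it leaves in place. Consider the letters that survive to the end, or those deleted by the last move if $r=\emptyset$. They cut $u$ into pieces that are treated independently. So $\delta_\emptyset(\emptyset)=0$, and for $u\ne\emptyset$,
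\begin{align*}
\delta_e(u)&=\min_{u=u'eu''}\bigl(\delta_\emptyset(u')+\delta_\emptyset(u'')\bigr),\\
\delta_{ee}(u)&=\min_{u=u'u''}\bigl(\delta_e(u')+\delta_e(u'')\bigr),\\
\delta_\emptyset(u)&=\min_{e,\ u=u'u''}\min\bigl(\delta_e(u')+\delta_{\bar e}(u'')+1,\ \delta_{ee}(u')+\delta_e(u'')\bigr),
\end{align*}
where $u',u''$ are nonempty in the last two lines. The word $\eps(K)$ has $O(N^2)$ factors, and each needs $O(N)$ operations. We conclude with \eqref{eq:bK}.
\end{proof}

For a normal form $C(m_1,\dots,m_k)$, put $s_1=1$ and $s_i=(-1)^{m_i-1}s_{i-1}$ for $2\le i\le k-1$.

\begin{thm}\label{thm:explicit}
Let $K=C(m_1,\dots,m_k)$ with $m_i\ge1$ and $m_1,m_k\ge2$.
\begin{enumerate}
\item The lexicographic degree of $K$ is given by \eqref{eq:old} if and only if $m_2,\dots,m_{k-1}$ are all even.
\item Suppose that one of $m_2,\dots,m_{k-1}$ is odd. Then $\tau(K)\le k-2$, and $\tau(K)\le k-3$ if $3$ divides $s_1+\dots+s_{k-1}$. The applicable bound is attained whenever $m_1,m_k\ge k-1$ and $m_2,\dots,m_{k-1}\ge k-2$.
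\end{enumerate}
\end{thm}

\begin{proof}
The \emph{junction word} of a sign word is obtained by writing $e$ for each occurrence of two adjacent letters $ee$. For $\eps(K)$ it is $s_1\cdots s_{k-1}$, up to sign. Inspecting the two neighbours of the deleted letters gives the following rules.
\begin{itemize}
\item[---] A pair move leaves the junction word unchanged, or deletes two adjacent opposite letters from it, or deletes its first or last letter.
\item[---] A triple move requires two equal adjacent letters in the junction word. It either performs a \emph{contraction} $ee\to\bar e$ of this word, or shortens it by at least two letters.
\end{itemize}

(1) We must show that the condition is equivalent to $\tau(K)=0$. If $m_2,\dots,m_{k-1}$ are even, the junction word alternates. It still alternates after any pair moves, so no triple move is ever possible. If one of them is odd, pair moves shrink its block to one letter, and this letter forms a triple with its two neighbours.

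(2) Just before the last triple move, the junction word has at least two letters. Hence $\tau(K)-1\le k-3$. In case of equality, it has only undergone contractions up to that moment, and it has become $ee$. Contractions preserve the sum modulo $3$, so $3$ does not divide $\sum s_i$. This proves the upper bounds.

We claim that a non-alternating sign word of length $n$, with sum prime to $3$, admits $n-1$ successive contractions. This is clear for $n=2$. For $n\ge3$ it suffices to find one contraction with a non-alternating result. If the word is not constant, it contains $ee\bar e$ or $\bar eee$, and we contract there. If it is constant, then $n\ge4$, and we contract the first two letters. This proves the claim. If instead the sum is divisible by $3$, then $n\geq 3$, and omitting the first or the last letter leaves a word to which the claim applies. We then get $n-2$ contractions.

It remains to realize these contractions, with $n=k-1$, by moves. Two equal consecutive junctions enclose a block of odd length. As in (1), we delete this block, together with one letter of each neighbouring block, using one triple move. If both neighbouring blocks have at least two letters, the effect on the junction word is the required contraction. By hypothesis all blocks of $\eps(K)$ have at least $k-2$ letters. So before the $j$-th operation they have at least $k-1-j$ letters. This is at least $2$ for $j\le k-3$, and at least $1$ for $j=k-2$, which suffices for a last triple move.
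\end{proof}

\begin{exa}
The cases $k=1,2$ of (1) are the main theorem of \cite{BKP1}. For $m,p\ge2$, a knot $C(m,n,p)$ has degree \eqref{eq:old} if $n$ is even, and degree $\bigl(3,\fl{3N}2-2,\fl{3N+5}2\bigr)$ if $n$ is odd.
\end{exa}

Finally, all the values allowed by Theorem \ref{thm:main} occur.

\begin{cor}
Let $N\ge3$. The lexicographic degrees of the two-bridge knots with crossing number $N$ are exactly the triples $(3,b,3N-b)$ with $N<b<3N/2$ and $b$ prime to $3$.
\end{cor}

\begin{proof}
By \eqref{eq:count} we have $0\le\tau(K)\le N/3-1$. As $j$ runs through the integers of this range, $\fl{3(N-j)-1}2$ takes exactly the stated values of $b$. Given $j$, let $K_0$ be whichever of $C(N-3j)$ and $C(N-3j-2,2)$ has one component; then $\tau(K_0)=0$. The word $(\p\p\p)^j\eps(K_0)$ has sum prime to $3$, so it is $\eps(K)$ for a knot $K$ with crossing number $N$. Lemma \ref{lem:delta}(c) gives $\delta(\eps(K))=\delta(\eps(K_0))$, and then \eqref{eq:bK} gives $\tau(K)=j$.
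\end{proof}

\end{document}
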